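\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\opp}{\mathrm{opp}}

\title{A short proof of the spectral gap for chains in graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Heuer showed that stable commutator length (scl) of integral chains in a right-angled Artin group has a spectral gap, of size inversely proportional to the opposite path length $\Delta$ of the defining graph, and they extended this to graph products. We give a short proof. It uses one counting quasimorphism and no splitting of the group, and it improves the lower bound from $1/(12\Delta+24)$ to $1/(12\Delta)$.

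When the vertex groups have exponent two, the upper bound requires a new example. This example also shows that right-angled Coxeter groups have no uniform gap for elements.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{integral chain} in a group $G$ is a formal sum of elements with integer coefficients. Its stable commutator length measures how efficiently the corresponding loops bound a surface. A number $C>0$ is a \emph{spectral gap} for chains (resp.\ elements) if no integral chain (resp.\ element) has scl in $(0,C)$, and the supremum of such numbers is the \emph{optimal} gap.

Hyperbolic groups have a gap for chains \cite{CF}, and for free groups one can take $1/8$ \cite{Tao}. Right-angled Artin groups have the gap $1/2$ for elements \cite{Heuer}. Chen and Heuer \cite{CH} discovered that their gap for chains depends on the defining graph $\Gamma$, in the following way. Let $\Delta_m$ be the graph on vertices $v_0,\dots,v_m$ in which $v_i$ and $v_j$ are adjacent exactly when $|i-j|\ge2$. The \emph{opposite path length} $\Delta(\Gamma)$ is the supremum of those $m$ for which $\Delta_m$ is an induced subgraph of $\Gamma$. In other words, it is the supremum of the lengths of induced paths in the opposite (complement) graph $\Gamma^\opp$. We read $1/0$ as $\infty$ and $1/\infty$ as $0$.

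\begin{theoremA}\label{A}
In the right-angled Artin group on a simplicial graph $\Gamma$, the optimal spectral gap for integral chains lies between $\frac1{12\Delta(\Gamma)}$ and $\frac1{\Delta(\Gamma)}$.
\end{theoremA}

With $12\Delta(\Gamma)+24$ in place of $12\Delta(\Gamma)$, this is \cite[Theorem A]{CH}. The purpose of this article is to give an elementary proof of it and of its extension to graph products.

\subsection{Spectral gaps in graph products}
Given nontrivial groups $G_v$ indexed by the vertices of $\Gamma$, their \emph{graph product} is obtained from their free product by making $G_u$ and $G_v$ commute whenever $u$ and $v$ are adjacent. The choices $G_v=\Z$ and $G_v=\Z/2$ give the right-angled Artin and Coxeter groups. A \emph{vertex chain} is a finite sum $\sum c_v$ with $c_v$ a chain in $G_v$. Equivalence of chains, which preserves scl, is recalled in Section~\ref{sec:background}.

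Call a graph product \emph{degenerate} if each component of $\Gamma^\opp$ is either a vertex or an edge with both vertex groups $\Z/2$. Such a group is a direct sum of vertex groups and infinite dihedral groups, and it has $\Delta(\Gamma)\le1$.

\begin{theoremA}\label{B}
Let $G$ be a graph product over $\Gamma$, and put $\Delta=\Delta(\Gamma)$.
\begin{enumerate}
\item An integral chain $c$ in $G$ is equivalent to an integral vertex chain or satisfies $\scl_G(c)\ge\frac1{12\Delta}$.
\item The scl of a vertex chain $\sum c_v$ is computed from the numbers $\scl_{G_v}(c_v)$ by an explicit linear program.
\item If $\Delta<\infty$ and $G$ is not degenerate, some integral chain $\delta$ satisfies $\frac1{12\Delta}\le\scl_G(\delta)\le\frac1\Delta$.
\end{enumerate}
\end{theoremA}

This is \cite[Theorem D]{CH}, again with a better constant. The constant in (1) is sharp for $\Delta=1$, since the product of the generators of $\Z/2\star\Z/3$ has scl $1/12$ \cite[Theorem 2.93]{Cal}. Degenerate groups are not excluded in \cite{CH}, but (3) can fail for them: scl vanishes identically on the infinite dihedral group.

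The chain used for (3) in \cite{CH} has scl zero when it is built from involutions (Remark~\ref{rem:zero}). Our replacement is a single element. It therefore gives a negative answer to the question, asked in \cite[Section 6.5]{CH}, whether right-angled Coxeter groups have a uniform gap for elements.

\begin{theoremA}\label{C}
For odd $m\ge3$, the right-angled Coxeter group on $\Delta_m$ contains an element with scl between $\frac1{12m}$ and $\frac1{m+1}$.
\end{theoremA}

\subsection{Overview of the proof}
The main assertion is Theorem~\ref{B}(1). In \cite{CH} it is proved by induction on $\Gamma$, splitting $G$ as an amalgam at each step. Small scl forces an equation $g^N=h^kh'd$ in the amalgam. The equation is solved by developing a theory of iterated centralizers (BCMS subgroups), and a further induction bounds the depth of these centralizers by $\Delta$. That route also yields results on general graphs of groups, which we do not recover.

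We work directly with words up to commutation, and make three observations.
\begin{itemize}
\item A cut through a word splits at most $\Delta$ disjoint copies of a given connected word $w$. So counting copies of $w$ gives a quasimorphism of defect at most $3\Delta$.
\item After the chain is simplified, a longest term has a conjugate $w$ that cannot overlap itself.
\item Such a $w$ occurs in a power of a word $h$ with $|h|\le|w|$ only if $h$ is conjugate to $w$. So the quasimorphism detects one term of the chain and ignores the others.
\end{itemize}
The only outside inputs are Bavard's duality and the normal form in graph products.

\subsection{Earlier work}
Our model is Tao's proof for free groups \cite{Tao}, which counts copies of the lexicographically least conjugate of a longest term. Chen and Heuer adapted it to free products of cyclic groups \cite[Section 3]{CH2}. What we add is the passage to partially commuting letters, in Lemmas~\ref{lem:cut}, \ref{lem:lyndon} and~\ref{lem:period}.

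Counting quasimorphisms are due to Brooks \cite{Brooks} and, for disjoint copies, to Epstein--Fujiwara \cite{EF}; a version for right-angled Artin groups appears in \cite{FFT}. Projection to pairs of letters is a standard tool in trace theory \cite{CP}. Partially commutative Lyndon words and orderings go back to \cite{Lalonde} and \cite{DT}, and related estimates on powers of words are in \cite[Section 5]{LL}. The statement of Lemma~\ref{lem:triangle}, the chain of Proposition~\ref{prop:delta} with its upper bound, and the formula and lower bound in Theorem~\ref{thm:vertex} come from \cite{CH}. We prove all of them here.

\subsection{Organization}
Sections~\ref{sec:background} and~\ref{sec:products} fix notation for scl and graph products. Section~\ref{sec:count} constructs the quasimorphisms, and Section~\ref{sec:gap} proves Theorem~\ref{B}(1). Section~\ref{sec:paths} exhibits chains of small scl and proves Theorems~\ref{A}, \ref{B}(3) and~\ref{C}. Section~\ref{sec:vertex} proves Theorem~\ref{B}(2).

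\section{Background}\label{sec:background}

Everything in this section can be found in \cite[Chapter 2]{Cal}. A \emph{chain} in a group $G$ is a finite real linear combination of elements. Stable commutator length is a seminorm on null-homologous chains, and is set to $\infty$ on all other chains. We use it only through its dual description.

A \emph{quasimorphism} is a function $\phi\colon G\to\R$ whose \emph{defect} $D(\phi)=\sup_{g,h}|\phi(gh)-\phi(g)-\phi(h)|$ is finite. We extend $\phi$ linearly to chains. It is \emph{homogeneous} if $\phi(g^n)=n\phi(g)$ for all $g\in G$ and $n\in\Z$. The homogenization $\bar\phi(g)=\lim_{k\to\infty}\phi(g^k)/k$ is a homogeneous quasimorphism with $D(\bar\phi)\le2D(\phi)$ \cite[Lemma 2.58]{Cal}.

\begin{theorem}[Bavard's duality {\cite{Bavard}, \cite[Theorem 2.79]{Cal}}]\label{thm:bavard}
For every chain $c$ in $G$,
\[
\scl_G(c)=\sup\{\psi(c):\psi\text{ is a homogeneous quasimorphism with }D(\psi)\le1/2\}.
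\]
\end{theorem}

In particular, homomorphisms do not increase scl, and
\begin{equation}\label{eq:pants}
\scl_G(gh-g-h)\le1/2\qquad\text{for all }g,h\in G.
\end{equation}

Following \cite{CH}, two chains are \emph{equivalent} if their difference lies in the real span of the chains
\[
g^n-n\cdot g,\qquad hgh^{-1}-g,\qquad st-s-t\quad(\text{where }st=ts).
\]
Homogeneous quasimorphisms vanish on this span, so equivalent chains have equal scl. An element conjugate to its inverse is equivalent to $0$. Hence, by \eqref{eq:pants}, a product of two such elements has scl at most $1/2$.

\section{Graph products of groups}\label{sec:products}

From now on $G$ is a graph product over $\Gamma$. A \emph{letter} of \emph{type} $v$ is a nontrivial element of $G_v$. The \emph{support} of a word is the set of types of its letters. Two vertices are \emph{linked} if they are equal or are not adjacent in $\Gamma$, and two letters are linked if their types are. A letter in a word is \emph{initial} (resp.\ \emph{final}) if no letter linked to it comes earlier (resp.\ later).

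A \emph{shuffle} exchanges two consecutive unlinked letters. We write $x\approx y$ if the words $x$ and $y$ differ by a sequence of shuffles, and we follow the individual letters through this sequence. Linked letters never change their order, and deleting the same letters from $x$ and $y$ preserves the relation $\approx$.

For a linked pair $e=\{u,v\}$, where $u=v$ is allowed, the \emph{projection} $\pi_e(x)$ is obtained from $x$ by deleting all letters of type outside $e$.

\begin{lemma}[Projections]\label{lem:proj}
We have $x\approx y$ if and only if $\pi_e(x)=\pi_e(y)$ for every linked pair $e$.
\end{lemma}
\begin{proof}
Shuffles do not change projections. Conversely, suppose the projections agree, and let $x$ begin with a letter $a$ of type $v$. Then the first letter of type $v$ in $y$ equals $a$ and is initial. Shuffle it to the front, remove it from both words, and induct.
\end{proof}

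A word is \emph{reduced} if any two letters of the same type have a letter linked to them in between.

\begin{theorem}[Normal form {\cite[Theorem 3.9]{Green}}]
Each $g\in G$ is represented by a reduced word, which is unique up to shuffles. It is obtained from any word for $g$ by shuffling, multiplying consecutive letters of the same type, and discarding trivial products.
\end{theorem}

Thus the reduced words for $g$ are exactly its shortest words. We write $|g|$ for their length.

\begin{lemma}[Triangles]\label{lem:triangle}
Any $g,h\in G$ admit reduced words
\[
g=x\,q_1\,z,\qquad h=z^{-1}q_2\,y,\qquad gh=x\,q_3\,y,
\]
where $q_1=\prod_{v\in K}a_v$, $q_2=\prod_{v\in K}b_v$ and $q_3=\prod_{v\in K}(a_vb_v)$, for a possibly empty clique $K$ of $\Gamma$ and letters $a_v$, $b_v$, $a_vb_v$ of type $v$.
\end{lemma}
\begin{proof}
Choose reduced words $g=g'z$ and $h=z^{-1}h'$ with $z$ as long as possible. Let $K$ be the set of $v$ such that $g'$ has a final letter $a_v$ and $h'$ has an initial letter $b_v$ of type $v$. Final letters are pairwise unlinked, so $K$ is a clique, and we can write $g'\approx xq_1$ and $h'\approx q_2y$. Maximality of $z$ gives $a_vb_v\ne1$.

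The words $xq_3$ and $q_3y$ are reduced, since they have the same types as $xq_1$ and $q_2y$. So if $xq_3y$ is not reduced, then a letter of $x$ and a letter of $y$ have the same type $v$ and no linked letter in between. They are final in $g'$ and initial in $h'$ respectively, so $v\in K$. But then $q_3$ has a letter of type $v$ between them, a contradiction.
\end{proof}

\section{Counting quasimorphisms}\label{sec:count}

A word is \emph{connected} if its support induces a connected subgraph of $\Gamma^\opp$. Fix a connected reduced word $w$ of length at least $2$, and let $d$ be the diameter of this subgraph. Shortest paths are induced, so
\[
1\le d\le\Delta(\Gamma).
\]
For a word $x$, let $\nu_w(x)$ be the largest $n$ such that $x\approx x_0wx_1\cdots wx_n$ for some words $x_i$. We say that $w$ \emph{occurs} in $x$ if $\nu_w(x)>0$. For $g\in G$, define $\nu_w(g)$ using any reduced word for $g$, and put
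\[
\phi_w(g)=\nu_w(g)-\nu_w(g^{-1}).
\]

\begin{lemma}[Cuts]\label{lem:cut}
If $x,q,y$ are words and the letters of $q$ are pairwise unlinked, then
\[
0\le\nu_w(xqy)-\nu_w(x)-\nu_w(y)\le d.
\]
\end{lemma}
\begin{proof}
The first inequality is clear. For the second, shuffle $xqy$ to display $\nu_w(xqy)$ disjoint copies of $w$. Deleting the letters of $q$ and $y$ shows that at most $\nu_w(x)$ copies consist only of letters of $x$. Likewise at most $\nu_w(y)$ consist only of letters of $y$.

Suppose there are $d+1$ other copies $w_0,\dots,w_d$, listed from left to right. Pick a letter $p_0$ of $w_0$ that does not come from $x$, and a letter $p_d$ of $w_d$ that does not come from $y$. Their types are joined by a path of length at most $d$ in the support of $w$. Repeating a vertex if necessary, we find letters $p_i$ of $w_i$ for $0<i<d$ such that any two consecutive terms of $p_0,\dots,p_d$ are linked. These letters therefore appear in the same order in $xqy$. By the choice of $p_0$ and $p_d$, they all lie in $q$. This is impossible, as $p_0$ and $p_1$ are linked.
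\end{proof}

\begin{proposition}\label{prop:qm}
The function $\phi_w$ is a quasimorphism with $D(\phi_w)\le3d$. Consequently, every chain $c$ satisfies
\[
\scl_G(c)\ge\frac{|\bar\phi_w(c)|}{12d}.
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:cut} to the three words of Lemma~\ref{lem:triangle} and to their inverses. It shows that $\phi_w(g)$, $\phi_w(h)$ and $\phi_w(gh)$ are within $d$ of
\[
\phi_w(x)+\phi_w(z),\qquad-\phi_w(z)+\phi_w(y),\qquad\phi_w(x)+\phi_w(y)
\]
respectively. Hence $D(\phi_w)\le3d$ and $D(\bar\phi_w)\le6d$. Now apply Theorem~\ref{thm:bavard} to $\pm\bar\phi_w/(12d)$.
\end{proof}

\section{Gaps for graph products of groups}\label{sec:gap}

In this section we prove Theorem~\ref{B}(1). We first simplify the chain, and then choose the word $w$ to be counted.

\subsection{Simplifying the chain}

\begin{definition}
An element $g$ with $|g|\ge2$ is \emph{indecomposable} if no conjugate of $g$ is shorter than $g$, and no conjugate of $g$ is a product $st$ of commuting nontrivial elements with $|s|+|t|=|g|$.
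\end{definition}

This property passes to $g^{-1}$ and to all conjugates of length $|g|$.

\begin{lemma}\label{lem:chain}
Every integral chain is equivalent to a chain $c_0+\sum_{i=1}^rn_ig_i$, where $c_0$ is an integral vertex chain, the $n_i$ are nonzero integers, and the $g_i$ are indecomposable elements such that $g_1^{\pm1},\dots,g_r^{\pm1}$ lie in $2r$ distinct conjugacy classes.
\end{lemma}
\begin{proof}
Among equivalent integral chains $\sum n_ig_i$ with all $n_i\neq0$, choose one minimizing $\sum|g_i|^2$. Collect the terms of length at most $1$ into $c_0$. If the conclusion failed, we could lower the sum in one of four ways: replace $g_i$ by a shorter conjugate, replace $g_i$ by $s+t$, merge two terms that are conjugate up to inversion, or delete a term that is conjugate to its inverse.
\end{proof}

\begin{lemma}\label{lem:powers}
A reduced word $h$ for an indecomposable element is connected, and all its powers are reduced.
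\end{lemma}
\begin{proof}
If $h$ were not connected, then $h\approx st$ for nonempty words $s,t$ that commute.

Suppose $h^k$, with $k\geq2$, has two letters of the same type with no linked letter in between. As $h$ is reduced, they are a final letter $b$ of one copy of $h$ and an initial letter $a$ of the next. If they occupy different positions of $h$, then $h\approx ah'b$, and the conjugate $h'(ba)$ is shorter. If they occupy the same position, then $h\approx ah'$ with $a$ commuting with $h'$. Both cases contradict indecomposability.
\end{proof}

\subsection{Words without overlaps}

\begin{definition}
A word $w$ is \emph{unbordered} if there are no nonempty words $b,s,t$ with $w\approx bs\approx tb$.
\end{definition}

\begin{lemma}\label{lem:lyndon}
Every indecomposable element $g$ has a conjugate represented by an unbordered reduced word of length $|g|$.
\end{lemma}
\begin{proof}
Fix a reduced word for $g$. Order its letters, and list the linked pairs $e_1,\dots,e_\ell$ in its support. Consider all rearrangements $x$ of this word that represent conjugates of $g$. They are reduced, because $g$ has no shorter conjugate. Let $w$ be one for which the concatenation
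\[
\Pi(x)=\pi_{e_1}(x)\cdots\pi_{e_\ell}(x)
\]
is lexicographically least.

Suppose $w\approx bs\approx tb$ with $b,s,t$ nonempty. Then $sb$ and $bt$ are also among the rearrangements considered. If $s\approx t$, then $b$ and $s$ commute, contrary to indecomposability. Otherwise, by Lemma~\ref{lem:proj}, there is a first pair $e$ in the list with $\pi_e(s)\ne\pi_e(t)$. These two words have the same length. If $\pi_e(t)<\pi_e(s)$, then $\Pi(bt)<\Pi(bs)=\Pi(w)$. If $\pi_e(s)<\pi_e(t)$, then $\Pi(sb)<\Pi(tb)=\Pi(w)$. Either inequality contradicts the choice of $w$.
\end{proof}

\begin{lemma}\label{lem:period}
Let $w$ be a nonempty unbordered word, and let $h$ be a word with at most as many letters as $w$. If $h^k\approx xwy$ for some $k\geq1$, then $hx\approx xw$. In particular, $h$ and $w$ are conjugate in $G$.
\end{lemma}
\begin{proof}
Let $L$ be the length of $h$, and let $P$ be the set of positions in $h^k$ of the letters that form the displayed $w$. Put
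\[
Q=\{p\in P:p+L\in P\},\qquad Q'=Q+L.
\]
Since $h^k$ has period $L$, the sets $Q$ and $Q'$ spell the same word $b$. Let $s$ and $t$ be the words spelled by $P\setminus Q$ and $P\setminus Q'$. They are nonempty, as $\max P\notin Q$ and $\min P\notin Q'$.

Fix a linked pair $e$. In the word $\pi_e(h^k)=\pi_e(x)\pi_e(w)\pi_e(y)$, the letters coming from $P$ form an interval $I_e$. Adding $L$ to a position acts on this word as translation by the length of $\pi_e(h)$. So $Q$ cuts out an initial segment of $I_e$, and $Q'$ cuts out a terminal segment. Therefore $\pi_e(w)=\pi_e(bs)=\pi_e(tb)$. By Lemma~\ref{lem:proj} we get $w\approx bs\approx tb$, and so $Q$ is empty.

Thus $I_{\{v\}}$ is disjoint from its translate for every vertex $v$, which means that $w$ has at most as many letters of type $v$ as $h$ does. By the assumption on lengths, equality holds for every $v$. Hence, for each linked pair $e$, the words $\pi_e(hx)$ and $\pi_e(xw)$ have the same length. Both are prefixes of $\pi_e(h^{k+1})$, because $hxwy\approx h^{k+1}\approx xwyh$. So they are equal, and Lemma~\ref{lem:proj} gives $hx\approx xw$.
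\end{proof}

\subsection{Proof of Theorem~\ref{B}(1)}
Replace $c$ by the chain $c_0+\sum_{i=1}^rn_ig_i$ of Lemma~\ref{lem:chain}. If $r=0$, it is a vertex chain. Otherwise, let $g_1$ be a longest term. By Lemma~\ref{lem:lyndon}, we may conjugate it so that it is represented by an unbordered reduced word $w$ of the same length. By Lemma~\ref{lem:powers}, $w$ is connected and $\nu_w(g_1^k)\ge k$ for $k\geq1$.

Let $h$ be a reduced word for one of $g_1^{-1},g_2^{\pm1},\dots,g_r^{\pm1}$. It is no longer than $w$ and is not conjugate to $w$. Its powers are reduced, so Lemma~\ref{lem:period} gives $\nu_w(h^k)=0$ for all $k\ge1$. The function $\nu_w$ also vanishes on the vertex groups. Hence $\bar\phi_w(c)=n_1\bar\phi_w(g_1)$ with $\bar\phi_w(g_1)\ge1$, and Proposition~\ref{prop:qm} yields
\[
\scl_G(c)\ge\frac{|n_1|}{12d}\ge\frac1{12\Delta(\Gamma)}.\tag*{\qed}
\]

\section{Stable commutator length in opposite paths}\label{sec:paths}

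We now construct chains of small positive scl. They rest on the following identity.

\begin{lemma}\label{lem:identity}
Let $a,b,u$ be elements of a group and let $n\ge1$. If $a$ commutes with $u^{-i}bu^i$ for $0\le i\le n-2$, then
\[
(au)^{-n}(aub)^n=u^{-n}(ub)^n.
\]
\end{lemma}
\begin{proof}
Put $b_i=u^{-i}bu^i$. By induction, $(au)^{-i}b(au)^i=b_i$ for $0\le i\le n-1$. Hence both sides equal $b_{n-1}\cdots b_1b_0$.
\end{proof}

Let $v_0,\dots,v_m$ span an induced $\Delta_m$ in $\Gamma$, with $m\ge1$. Choose a letter $g_i$ of type $v_i$ for each $i$, and set
\[
a=g_0,\qquad t=g_1\cdots g_{m-1},\qquad b=g_m.
\]
Let $H_j=\langle g_j,\dots,g_m\rangle$. For $3\le j\le m$, the element $g_1\cdots g_{j-2}$ centralizes $H_j$, so $t^{-1}H_jt\subset H_{j-1}$. As $b\in H_m$ and $a$ centralizes $H_2$, it follows that
\begin{equation}\label{eq:commute}
a\text{ commutes with }t^{-i}bt^i\quad\text{for }0\le i\le m-2.
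\end{equation}

\subsection{Right-angled Artin groups}

\begin{proposition}\label{prop:delta}
If some $g_i$ is not an involution, then the chain $\delta_m=atb-at-tb+t$ satisfies
\[
\frac1{12m}\le\scl_G(\delta_m)\le\frac1m.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:commute} and Lemma~\ref{lem:identity}, the element $z=t^{-m}(tb)^m$ also equals $(at)^{-m}(atb)^m$. The chain $m\delta_m$ is equivalent to
\[
\bigl((atb)^m-(at)^m-z\bigr)-\bigl((tb)^m-t^m-z\bigr),
\]
which has scl at most $1$ by \eqref{eq:pants}.

For the lower bound, count $w=g_0\cdots g_m$. It is connected with $d=m$, and its powers are reduced. If $g_i\ne g_i^{-1}$, then the letter $g_i$ is absent from the negative powers of $w$, so $\bar\phi_w(w)\ge1$. All powers of the other three terms omit the type $v_0$ or the type $v_m$. Thus $\bar\phi_w(\delta_m)\ge1$, and Proposition~\ref{prop:qm} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
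When all vertex groups are $\Z$, a vertex chain is either equivalent to $0$ or not null-homologous. Its scl is then $0$ or $\infty$, so Theorem~\ref{B}(1) gives the lower bound. Proposition~\ref{prop:delta}, applied to each induced $\Delta_m$, gives the upper bound.
\end{proof}

\subsection{Involutions}
Suppose now that all $g_i$ are involutions. We say that $\rho$ \emph{inverts} $x$ if $\rho x\rho^{-1}=x^{-1}$. If $\rho$ inverts both $x$ and $y$, then $xy$ is conjugate to $(yx)^{-1}$, and hence to its own inverse.

Put $t_j=g_j\cdots g_{m-1}$ and $x_j=t_j\,g_{j-1}\cdots g_1$ for $1\le j\le m$, so that $x_1=t$ and $x_m=t^{-1}$. For $j<m$ we have $x_j=g_j\cdots g_1t_{j+1}$, and so $t_{j+1}x_jt_{j+1}^{-1}=x_{j+1}$. Therefore some $\rho\in\langle g_2,\dots,g_{m-1}\rangle$ inverts $t$. It commutes with the involution $a$, so it inverts $a$ too. Reversing the indices gives an element $\rho'$ that inverts $t$ and $b$.

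\begin{remark}\label{rem:zero}
It follows that $t$, $at$ and $tb$ are conjugate to their inverses, and the same computation applies to $atb=g_0\cdots g_m$. So $\scl_G(\delta_m)=0$ in this case, and the lower bound stated in \cite[Section 6.3]{CH} needs the hypothesis of Proposition~\ref{prop:delta}.
\end{remark}

The remedy is to use $t^2$ in place of $t$. The next proposition contains Theorem~\ref{C}.

\begin{proposition}\label{prop:coxeter}
If all $g_i$ are involutions and $m\ge3$ is odd, then $w=at^2b$ satisfies
\[
\frac1{12m}\le\scl_G(w)\le\frac1{m+1}.
\]
\end{proposition}
\begin{proof}
Let $u=t^2$ and $n=(m+1)/2$. Since $2(n-2)\le m-2$, Lemma~\ref{lem:identity} applies by \eqref{eq:commute}, and gives
\[
w^n=(au)^nu^{-n}\cdot(ub)^n.
\]
The first factor is the product of the palindrome $(au)^{n-1}a$ and $u^{1-n}$, both of which $\rho$ inverts. The element $\rho'$ inverts $u$ and $b$. So both factors are conjugate to their inverses, and $n\cdot\scl_G(w)\le1/2$.

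The word $w=g_0(g_1\cdots g_{m-1})^2g_m$ is connected with $d=m$, and its powers are reduced. By Proposition~\ref{prop:qm}, it remains to show that $w$ does not occur in $w^{-k}$ for $k\geq 1$. Suppose it does. For $1\le j\le m-1$, number the letters $g_j$ of $w^{-k}$ by $1,2,\dots$, and let $p_j$ be the number of the first one used by the occurrence. We compare three kinds of projections.
\begin{itemize}
\item The word $g_0g_1g_1$ is a subword of $(g_1g_1g_0)^k$, so $p_1$ is odd.
\item For $1\le j\le m-2$, the word $(g_jg_{j+1})^2$ is a subword of $(g_{j+1}g_j)^{2k}$, so $p_{j+1}=p_j+1$.
\item The word $g_{m-1}g_{m-1}g_m$ is a subword of $(g_mg_{m-1}g_{m-1})^k$, so $p_{m-1}$ is odd.
\end{itemize}
Thus $m-2=p_{m-1}-p_1$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
Suppose $\Delta\ge3$, and choose letters along an induced opposite path of length $\Delta$. If one of them is not an involution, use Proposition~\ref{prop:delta}. Otherwise use Proposition~\ref{prop:coxeter}, taking for $m$ whichever of $\Delta$ and $\Delta-1$ is odd.

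Suppose $\Delta\le2$. As $G$ is not degenerate, $\Delta\geq1$, and there is a vertex $v$ whose neighbors in $\Gamma^\opp$ have vertex groups generating a subgroup $A$ with at least three elements. The subgroup $A\star G_v$ is a retract of $G$, so its chains have the same scl in both groups. It suffices to find an integral chain in it with scl in $[1/12,1/2]$.

View $A\star G_v$ as a graph product over $\Delta_1$. If some nontrivial $a\in A$ and $b\in G_v$ are not both involutions, then $ab-a-b$ works, by Proposition~\ref{prop:delta} and \eqref{eq:pants}. Otherwise take distinct involutions $a_1,a_2,a_3\in A$ and an involution $b\in G_v$, and let $w=a_1ba_2ba_3b$. The subword $a_1ba_2$ is absent from the negative powers of $w$, so $\scl(w)\ge1/12$ by Proposition~\ref{prop:qm}. The elements $a_1\cdot ba_2b$ and $a_3\cdot b$ are products of two involutions, and hence conjugate to their inverses. Their product is $w$, so $\scl(w)\le1/2$.
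\end{proof}

\section{Scl of vertex chains}\label{sec:vertex}

Let $c=\sum_{v\in F}c_v$ be a vertex chain, with $F$ finite, and put $s_v=\scl_{G_v}(c_v)$. If some $s_v$ is infinite, the retraction $G\to G_v$ shows that $\scl_G(c)=\infty$. The remaining case of Theorem~\ref{B}(2) is the following formula.

\begin{theorem}[Vertex chains]\label{thm:vertex}
If all $s_v$ are finite, then $\scl_G(c)$ is the maximum of $\sum_{v\in F}\mu_vs_v$ subject to
\begin{equation}\label{eq:lp}
\mu_v\ge0\ \text{ for all }v\in F,\qquad\sum_{v\in K}\mu_v\le1\ \text{ for all cliques }K\subset F.
\end{equation}
\end{theorem}

We need the inhomogeneous form of Bavard's duality. For a null-homologous chain $\gamma$ in any group $H$, it reads
\begin{equation}\label{eq:inhom}
\scl_H(\gamma)=\sup\{\bar f(\gamma):f\text{ is a quasimorphism with }D(f)\le1/4\}.
\end{equation}
For elements of $[H,H]$, see \cite[Lemma 2.69 and the proof of Theorem 2.70]{Cal}. To pass to chains, note that the right side is a seminorm bounded above by scl. If $\gamma=\sum_{i=1}^rn_ih_i$ is integral, then $\prod h_i^{kn_i}$ lies in $[H,H]$ for infinitely many $k$, and by \eqref{eq:pants} it is within $r/2$ of $k\gamma$ in both seminorms. Letting $k\to\infty$ gives \eqref{eq:inhom} for $\gamma$. Real chains follow by scaling and continuity.

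\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $\psi$ be a homogeneous quasimorphism on $G$ with $D(\psi)\le1/2$, and put $\mu_v=2D(\psi|_{G_v})$. Since $\psi$ is additive on commuting elements, for a clique $K$ and $a_v,b_v\in G_v$ we have
\[
\sum_{v\in K}\bigl(\psi(a_vb_v)-\psi(a_v)-\psi(b_v)\bigr)
=\psi\Bigl(\prod a_v\prod b_v\Bigr)-\psi\Bigl(\prod a_v\Bigr)-\psi\Bigl(\prod b_v\Bigr)\le\frac12.
\]
Each summand can be made arbitrarily close to $\mu_v/2$, as replacing $(a_v,b_v)$ by $(b_v^{-1},a_v^{-1})$ reverses its sign. So $\mu$ satisfies \eqref{eq:lp}. Theorem~\ref{thm:bavard} in each $G_v$ gives $\psi(c)\le\sum\mu_vs_v$. Taking the supremum over $\psi$ bounds $\scl_G(c)$ by the maximum.

Conversely, let $\mu$ satisfy \eqref{eq:lp}. For $v\in F$, let $f_v$ be a quasimorphism on $G_v$ with $D(f_v)\le1/4$. Replacing $f_v(g)$ by $(f_v(g)-f_v(g^{-1}))/2$ keeps this bound and the homogenization, so we may assume $f_v(g^{-1})=-f_v(g)$. Give a letter $a$ of type $v$ the weight $\mu_vf_v(a)$ if $v\in F$, and the weight $0$ otherwise. Let $f(g)$ be the total weight of a reduced word for $g$. In the notation of Lemma~\ref{lem:triangle},
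\[
|f(gh)-f(g)-f(h)|=\Bigl|\sum_{v\in K\cap F}\mu_v\bigl(f_v(a_vb_v)-f_v(a_v)-f_v(b_v)\bigr)\Bigr|\le\frac14.
\]
Hence $D(\bar f)\le1/2$ and $\scl_G(c)\ge\bar f(c)=\sum\mu_v\bar f_v(c_v)$. Taking the supremum over the $f_v$ and using \eqref{eq:inhom}, we obtain $\scl_G(c)\ge\sum\mu_vs_v$.
\end{proof}

\end{document}
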